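\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\prob}[1]{\textsc{\lowercase{#1}}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\mw}{\mathsf{mw}}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}{0pt}%
  {3.25ex \@plus1ex \@minus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\title{Maximum matching on modular decompositions, one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kratsch and Nelles (ESA 2018) proved that \prob{Maximum Matching} can be solved in time $\Oh(\mw^2\log\mw\cdot n+m)$ on graphs with $n$ vertices, $m$ edges, and modular-width $\mw$. Their proof relies on a strongly polynomial algorithm for weighted $b$-matching. We give a short proof that needs no $b$-matching or flow algorithm. Apart from the modular decomposition, its only subroutine is the textbook search for one augmenting path, which is called fewer than $3n/2$ times on graphs of size $\Oh(\mw^2)$. The algorithm is deterministic, outputs the matching, and runs in the slightly better time $\Oh(\mw^2 n+m)$.
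\end{abstract}

\section{Introduction}

Even when a problem is known to be tractable, one would like to solve it in linear time on inputs that are well structured. The ``FPT in P'' program of Giannopoulou et al.~\cite{GMN17} measures such structure by a parameter and asks for running times that are polynomial in the parameter and linear in the input size. \prob{Maximum Matching} is a standard test case. Modular-width is a convenient parameter for it, since it can be small on dense graphs and the underlying decomposition is available in linear time.

For graphs of modular-width $\mw$, Coudert et al.~\cite{CDP18} gave an $\Oh(\mw^4n+m)$ time algorithm based on augmenting paths. Kratsch and Nelles~\cite{KN18} improved the time to $\Oh(\mw^2\log\mw\cdot n+m)$. They show that each module can be exchanged for a complete bipartite graph and some isolated vertices, and thereby turn each node of the decomposition into an instance of \prob{Maximum $b$-Matching}. The capacities in this instance may be far larger than $\mw$, so they solve it with the strongly polynomial algorithm of Gabow~\cite{Gabow18}. The reduction is short, but the subroutine is not: it combines a minimum-cost flow computation with a primal-dual blossom algorithm for weighted $b$-matchings and specialized data structures.

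\subparagraph{Our work.}
We prove the theorem of Kratsch and Nelles without this machinery; see Table~\ref{table:overview}. The point is that large capacities are harmless. If every node of the decomposition starts from the solutions of its children and gains one edge at a time, then there are at most $n/2$ improvements in the entire tree. Hence, it suffices to find a \emph{single} improvement in time $\Oh(\mw^2)$. We do this by one ordinary augmenting path search in a graph with $\Oh(\mw^2)$ vertices and edges. Its correctness rests on the fact that an improvement never needs to visit a module more than twice.

The proof consists of two elementary lemmas and a telescoping sum, and it treats series, parallel, and prime nodes alike. The only matching algorithm that it cites is the search of Edmonds, which knows nothing of modules, capacities, or weights. Some tool of this kind is to be expected, because the case $\mw=n$ includes matching in general graphs.

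\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
\bfseries Reference & \bfseries Running time & \bfseries Subroutine \\ \hline
Coudert et al.~\cite{CDP18} & $\Oh(\mw^4n+m)$ & augmenting path, graph of size $\Oh(\mw^4)$ \\
Kratsch and Nelles~\cite{KN18} & $\Oh(\mw^2\log\mw\cdot n+m)$ & strongly polynomial $b$-matching \\
Theorem~\ref{thm:main} & $\Oh(\mw^2n+m)$ & augmenting path, graph of size $\Oh(\mw^2)$
\end{tabular}
\caption{Algorithms for \prob{Maximum Matching} parameterized by modular-width.}
\label{table:overview}
\end{table}

\subparagraph{Related work.}
The ingredients of our proof have precedents, and our contribution is their combination. Augmenting the union of the children's matchings, counting the augmentations over the whole tree, and restricting attention to short augmenting paths all come from Coudert et al.~\cite{CDP18}. They also report an earlier integer programming approach of Novick. That a module matters only through its number of vertices and its matching number is the basis of~\cite{KN18}; our Lemma~\ref{lem:profile} is a counting form of this observation. Hegerfeld and Kratsch~\cite{HK19} shorten alternating paths in several graph classes, including graphs of bounded neighborhood diversity. The gates in our search graph follow the idea of Gabow's sparse substitutes~\cite{Gabow83}, which thin out Tutte's reduction from factors to matchings~\cite{Tutte54} so that it preserves a single augmentation. We prove everything that we need of these ideas. Saving the factor $\log\mw$ is only a by-product; it could also be done in the approach of~\cite{KN18} by using a cubic-time, flow-based algorithm for unweighted $b$-matching (cf.~\cite{GK04}).

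Almost linear running times are known for the more general classes of bounded split-width~\cite{DP18} and bounded clique-width~\cite{Ducoffe21}. For general graphs, recent preprints give randomized algorithms with running times $n^{2+o(1)}$~\cite{LLZ26} and $(n+m)^{1+o(1)}$~\cite{OpenAI26}. None of these bounds implies the theorem considered here, which gives deterministic linear time for every fixed $\mw$.

\subparagraph{Organization.}
Section~\ref{sec:preliminaries} fixes notation and states the two classical algorithms that we use. Section~\ref{sec:matching} contains the proof, and Section~\ref{sec:conclusion} has some closing remarks.

\section{Preliminaries}\label{sec:preliminaries}

The input is a simple graph $G=(V,E)$ with $n$ vertices and $m$ edges, given by adjacency lists. Running times refer to the usual word RAM. We write $[\ell]=\{1,\ldots,\ell\}$, and $\mu(G)$ for the matching number of $G$.

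\subparagraph{Augmenting Paths.}
Let $F$ be a matching. A vertex is \emph{exposed} if no edge of $F$ covers it. An \emph{$F$-augmenting path} joins two distinct exposed vertices and alternates between edges outside and inside $F$. If $F'$ is a larger matching, then the symmetric difference $F\mathbin{\triangle}F'$ contains an $F$-augmenting path, namely any component with more edges from $F'$ than from $F$~\cite{Berge57}.

\begin{theorem}[\cite{Edmonds65,GT85}; see also {\cite[Chapter~9]{Tarjan83}}]\label{thm:edmonds}
Given a graph $H$ and a matching $N$ of $H$, one can find an $N$-augmenting path, or determine that there is none, in time $\Oh(|V(H)|+|E(H)|)$.
\end{theorem}

The linear bound uses the set union structure of~\cite{GT85}. With elementary union by size the search loses a logarithmic factor, and our proof then gives exactly the running time of~\cite{KN18}.

\subparagraph{Modular Decomposition.}
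A set $M\subseteq V$ is a \emph{module} if each vertex outside $M$ is adjacent to all of $M$ or to none of it. Between two disjoint modules, therefore, either all possible edges are present or none are. Given a partition of $M$ into modules $M_1,\ldots,M_\ell$, the \emph{quotient graph} has vertex set $[\ell]$ and an edge $ij$, for $i\neq j$, whenever the edges between $M_i$ and $M_j$ are present.

The \emph{modular decomposition tree}~\cite{Gallai67} is a rooted tree whose nodes are modules of $G$. Its root is $V$, its leaves are the singletons, and each inner node is partitioned by its at least two children. The quotient graph of this partition is complete, edgeless, or has only trivial modules; the node is called \emph{series}, \emph{parallel}, or \emph{prime}, respectively. The \emph{modular-width} $\mw$ is the least integer $k\geq2$ such that no prime node has more than $k$ children.

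\begin{theorem}[\cite{MS99}]\label{thm:decomposition}
The modular decomposition tree of $G$ can be computed in time $\Oh(n+m)$.
\end{theorem}

Any union of children of a series or parallel node is a module, so such a node can be replaced by a chain of binary nodes. Let $T$ be the resulting tree. It has at most $n-1$ inner nodes, each with at most $\mw$ children.

We store the quotient graphs of $T$ as adjacency matrices, which can be built in total time $\Oh(\mw^2n+m)$. To do so, represent each node by its leftmost leaf, and at each inner node scan the adjacency lists of the representatives of all children but the first. No vertex is scanned twice, since it represents at most one node that is not a first child.

\section{Maximum Matching}\label{sec:matching}

We prove the following theorem, which implies the $\Oh(\mw^2\log\mw\cdot n+m)$ bound of~\cite{KN18}.

\begin{theorem}\label{thm:main}
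A maximum matching of a graph with $n$ vertices, $m$ edges, and modular-width $\mw$ can be computed deterministically in time $\Oh(\mw^2n+m)$.
\end{theorem}

\subparagraph{Algorithm.}
Working from the leaves of $T$ to the root, we compute a maximum matching of $G[M]$ for each node $M$. At a leaf it is empty. Now fix an inner node $M$ with children $M_1,\ldots,M_\ell$, and let $F_i$ be the list of edges of the maximum matching found for $G[M_i]$. Put $n_i=|M_i|$ and $f_i=|F_i|$. Let $Q$ be the quotient graph with a loop added at every vertex. An edge of $G$ with ends in $M_i$ and $M_j$, where possibly $i=j$, has \emph{type} $ij\in E(Q)$. We only keep track of how many edges of each type are used.

\begin{definition}\label{def:profile}
For a multiset $X$ of edges of $Q$, let $x_{ij}$ be the multiplicity of $ij$ and let $d_X(i)=2x_{ii}+\sum_{j\neq i}x_{ij}$. We call $X$ a \emph{profile} if $x_{ii}\leq f_i$ and $d_X(i)\leq n_i$ for all $i\in[\ell]$. Every edge of $Q$ is \emph{open} for $X$, except for the loops $ii$ with $x_{ii}=f_i$.
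\end{definition}

\begin{lemma}\label{lem:profile}
The edge types of any matching of $G[M]$ form a profile. Conversely, every profile $X$ arises from a matching $F_X$ whose edges inside each $M_i$ are the first $x_{ii}$ edges of $F_i$.
\end{lemma}

\begin{proof}
A matching has at most $f_i$ edges inside $M_i$ and covers at most $n_i$ vertices of $M_i$. Conversely, the first $x_{ii}$ edges of $F_i$ leave $n_i-2x_{ii}\geq\sum_{j\neq i}x_{ij}$ vertices of $M_i$ exposed. Thus, each copy of a non-loop $ij$ in $X$ can be given its own exposed vertices in $M_i$ and in $M_j$. These are adjacent, and we match them.
\end{proof}

It remains to find a profile of maximum size. We will enlarge profiles by searching the following graph.

\begin{definition}\label{def:search}
For a profile $X$, the \emph{search graph} $H$ and its matching $N$ are built as follows.
\begin{itemize}
\item For each edge $ij$ of $Q$, create $\min\{x_{ij},2\}$ disjoint edges of $N$, each with one end labeled $i$ and the other labeled $j$. These are the \emph{old edges} of type $ij$. For each $i$, also create $\min\{n_i-d_X(i),2\}$ exposed vertices labeled $i$. All labeled vertices are called \emph{terminals}.
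\item For each $i$, create two further disjoint edges of $N$, the \emph{gates} at $i$. Each gate has an \emph{inner} and an \emph{outer} vertex. Join its inner vertex to all terminals labeled $i$.
\item For any two distinct gates, say at $i$ and at $j$, join their outer vertices if $ij$ is an open edge of $Q$.
\end{itemize}
\end{definition}

There are $\Oh(\ell^2)$ terminals, each of degree at most three, and $4\ell$ other vertices. Hence, $H$ has size $\Oh(\ell^2)$ and can be built in that time. This is the purpose of the gates: joining the terminals directly could take $\Theta(\ell^4)$ edges.

\begin{lemma}\label{lem:search}
Any $N$-augmenting path in $H$ yields, in time $\Oh(\ell^2)$, a profile of size $|X|+1$. If a profile larger than $X$ exists, then $H$ has such a path.
\end{lemma}

\begin{proof}
Only terminals are exposed. An alternating path that leaves a terminal by an edge outside $N$ must cross a gate from its inner to its outer vertex, cross a second gate in the opposite direction, and arrive at a terminal. Thus, every $N$-augmenting path has the form
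\begin{equation}\label{eq:path}
(t_0\,a_0\,b_0\,b_1\,a_1\,t_1)\;(t_2\,a_2\,b_2\,b_3\,a_3\,t_3)\;\cdots\;(t_{2r}\,a_{2r}\,b_{2r}\,b_{2r+1}\,a_{2r+1}\,t_{2r+1}),
\end{equation}
where $t_p$ is a terminal with some label $i_p$, the edge $a_pb_p$ is a gate at $i_p$, and consecutive brackets are joined by old edges. Remove the $r$ edges $i_{2s-1}i_{2s}$ from $X$ and add the $r+1$ open edges $i_{2s}i_{2s+1}$. Then $d_X(i)$ grows by the number of ends of the path that are labeled $i$, which is at most $n_i-d_X(i)$. A loop $ii$ is added only if $x_{ii}<f_i$, and at most once, since it uses both gates at $i$. The result is therefore a profile of size $|X|+1$.

Now let $Y$ be a profile with $|Y|>|X|$, and take the matchings $F_X$ and $F_Y$ of Lemma~\ref{lem:profile}. Their symmetric difference contains an $F_X$-augmenting path. Replacing each of its vertices by the index of the module containing it gives a walk $i_0,\ldots,i_{2r+1}$ in $Q$ such that
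\begin{enumerate}
\item[(a)] the edges $i_{2s}i_{2s+1}$ are open for $X$,
\item[(b)] the edges $i_{2s-1}i_{2s}$ form a sub-multiset of $X$, and
\item[(c)] each $i$ occurs at most $n_i-d_X(i)$ times among the two ends $i_0,i_{2r+1}$.
\end{enumerate}
Here, (a) holds because an edge of $F_Y\setminus F_X$ inside $M_i$ is an edge of $F_i$ beyond the first $x_{ii}$, so that $x_{ii}<f_i$.

Choose a shortest walk of odd length satisfying (a)--(c). If $i_p=i_q$ for some $p<q$ of equal parity, then deleting $i_{p+1},\ldots,i_q$ gives a shorter one. So each $i$ occurs at most twice, and consequently each edge of $Q$ occurs at most twice in (b). We can therefore give each position $p$ its own gate $a_pb_p$ at $i_p$ and its own terminal $t_p$ labeled $i_p$: by (b) there are distinct old edges $t_{2s-1}t_{2s}$ of the required types, and by (c) there are distinct exposed terminals $t_0$ and $t_{2r+1}$. By (a), the edges $b_{2s}b_{2s+1}$ exist. Hence, \eqref{eq:path} is an $N$-augmenting path in $H$.
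\end{proof}

At the node $M$, start with the profile $X$ of $F_1\cup\dots\cup F_\ell$, which has $f_i$ copies of each loop $ii$. Build the search graph, search it by Theorem~\ref{thm:edmonds}, and enlarge $X$; repeat until a search fails. Then $X$ has maximum size by Lemma~\ref{lem:search}, and $F_X$ is a maximum matching of $G[M]$ by Lemma~\ref{lem:profile}.

\subparagraph{Running Time.}
Each search takes time $\Oh(\mw^2)$, including the construction of $H$ and the update of $X$. At the node $M$, exactly one search fails and $\mu(G[M])-\sum_i\mu(G[M_i])$ searches succeed. Summed over $T$, these differences telescope to $\mu(G)\leq n/2$. Thus, there are at most $n/2+(n-1)$ searches, and together they take time $\Oh(\mw^2n)$.

To construct the matchings, keep each of them and its exposed vertices in doubly linked lists. Let $c$ be the number of non-loops in the final profile $X$ at $M$. We obtain $F_X$ by dropping the last $f_i-x_{ii}$ edges of each $F_i$, listing their ends as exposed, matching $c$ pairs of exposed vertices as in Lemma~\ref{lem:profile}, and concatenating the lists. Since $|X|\geq\sum_if_i$, at most $c$ edges are dropped, so this takes time $\Oh(\ell^2+c)$. The $c$ new edges join different children of $M$, and an edge of $G$ does so at only one node of $T$. Hence, the values $c$ sum to at most $m$. Together with the preprocessing of Section~\ref{sec:preliminaries}, the total time is $\Oh(\mw^2n+m)$. This proves Theorem~\ref{thm:main}.\qed

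\section{Conclusion}\label{sec:conclusion}

Ordinary augmenting paths suffice to solve \prob{Maximum Matching} in time $\Oh(\mw^2n+m)$. A single node of the decomposition may need many augmentations, but the whole tree needs at most $n/2$, and so no algorithm for large capacities is required.

This count uses that a matching has at most $n/2$ edges. Kratsch and Nelles~\cite{KN18} prove a separate theorem for \prob{Maximum $b$-Matching} with arbitrary capacities, where no such bound holds, and we make no claim about that result. It would be interesting to know whether the augmentations at one node can be batched, by equally elementary means, to get a subquadratic dependence on $\mw$.

\end{document}
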